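\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Ncal}{{\mathcal N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ii}{{\rm i}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title{Exact simulation of the Volterra Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the asset price in the Volterra Heston model can be simulated exactly at any finite set of dates. For the rough Heston model with any Hurst index in $(0,\frac12)$, and for the classical Heston model, the algorithm needs only uniform random numbers and elementary functions. On a regular grid its expected running time is polynomial in the number of dates. It involves no time discretization, no Markovian approximation, and no numerical solution of Riccati equations. The proof has two parts. A measure-valued P\'olya urn generates Poisson processes whose rates are integrals of the variance, without generating the variance itself. A general sampling theorem then turns Poisson counts of the parameters of a Gaussian mixture into an exact sample from that mixture.
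\\[2ex]
\noindent{\textbf{Keywords:} affine Volterra processes, rough volatility, exact simulation, P\'olya urns, Bernoulli factories.}
\\[2ex]
\noindent{\textbf{MSC2020 classifications:} 65C05 (primary), 60H20, 60J80, 91G60 (secondary).}
\end{abstract}

\section{Introduction}

This paper concerns the {\em Volterra Heston model}, in which an asset price $S$ and its variance $V$ satisfy
\begin{equation}\label{model}
\begin{aligned}
\frac{dS_t}{S_t}&=\sqrt{V_t}\,\big(\rho\,dW_t+\sqrt{1-\rho^2}\,dW^\perp_t\big),\\
V_t&=V_0+\int_0^tK(t-s)\big(\kappa(\theta-V_s)\,ds+\sigma\sqrt{V_s}\,dW_s\big),
\end{aligned}
\end{equation}
with independent Brownian motions $W$ and $W^\perp$. The kernel $K\equiv1$ gives the model of \citet{Heston}. The kernel $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha\in(\frac12,1)$ gives the {\em rough Heston model} of \citet{EER}, whose Hurst index is $\alpha-\frac12$. For a broad class of kernels, \citet{ALP} established weak existence, uniqueness in law, and an exponential-affine formula for the Fourier--Laplace functional.

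The transform formula prices European options. Most contracts that depend on several dates require samples of
\begin{equation}\label{target}
(S_{t_1},\ldots,S_{t_n}).
\end{equation}
When $K\equiv1$, \citet{BK} obtain them by sampling the Markov transitions of $(S,V)$, with one numerical Fourier inversion per step; see also \citet{GK}. For the fractional kernel the pair $(S,V)$ is not Markov, and inverting the joint characteristic function by quadrature has a cost exponential in $n$. The usual tools of exact simulation for diffusions \citep{BR,BZ} are not available either. Indeed, the variance is not a semimartingale, its law has an atom at zero \citep{FGW}, and pathwise uniqueness fails \citep{FHuber,Neuman}. Many approximations have therefore been developed: Euler schemes \citep{RTY}, moment matching \citep{Gatheral}, Markovian approximations \citep{AJEE,BB}, and inverse Gaussian schemes \citep{AJA}. All of them are biased. To our knowledge, no exact sampler has been given for the rough Heston model.

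We construct one in Theorem~\ref{T:main}. For $|\rho|<1$, the algorithm stops almost surely and its output has exactly the law of \eqref{target}. Its expected cost is at most
\[
C(1+1/\delta)^p,\qquad \delta=\min_i\,(t_i-t_{i-1}),
\]
where $t_0=0$ and $p$ is an absolute constant. For the rough and classical models, cost means the number of arithmetic operations, elementary functions and uniform random numbers used. For the other kernels of \citet{ALP}, one must in addition be able to sample a subordinator associated with $K$. As a consequence, every square integrable payoff of \eqref{target}, however irregular, can be priced without bias and with root mean square error $\varepsilon$ at expected cost $O(\varepsilon^{-2})$.

The starting point is that, given $V$, the log-returns are independent Gaussian variables whose means and variances are linear functionals of $V$. We never compute these functionals. Instead, Theorem~\ref{T:urn} generates Poisson processes that have them as rates, by means of an urn that is reinforced with occupation measures of the subordinator. The urn draws on ideas from branching processes. These are the description of catalytic super-Brownian motion through a branching subordinator \citep{FLG}, the backbone decomposition \citep{EOC}, and the growth of Brownian trees by successive grafting \citep{Aldous,PW}. Our proof uses none of these theories, and rests on the Riccati--Volterra equation.

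It remains to pass from Poisson counts to Gaussian variables. This resembles the Bernoulli factory problem of \citet{KOB}, and we use the reverse martingale method of \citet{NP} and \citet{LKPR}. There is an obstruction, however: no procedure can produce a Gaussian variable of arbitrary unknown variance $v$ from a Poisson process of rate $v$. Theorem~\ref{T:mix} shows that the obstruction disappears if only the {\em mixture} over the unknown parameters has to be correct. The small negative probabilities that occur in one copy of the model are charged to an independent copy.

The result has two limitations. The exponent $p$ is very large and we have not tried to reduce it, so the theorem shows what is possible and does not yet give a competitive numerical scheme. Also, the algorithm returns prices only, not the values $V_{t_i}$, and it requires $|\rho|<1$.

Section~\ref{S:model} states the main theorem and reduces it to a problem about Gaussian mixtures. Section~\ref{S:urn} constructs the urn. Section~\ref{S:mix} treats Gaussian mixtures and can be read on its own. Section~\ref{S:proof} combines the two, and Appendix~\ref{S:bridge} deals with bridges of the stable subordinator.

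\subsection*{Notation}
Convolution on $\R_+$ is denoted by $*$, the maximum norm by $|\cdot|_\infty$, and the norm of $L^q(\P)$ by $\|\cdot\|_q$. An {\em operation} is an arithmetic operation on real numbers, a comparison, a memory access, an evaluation of the integer part, $\exp$, $\log$ or $\sin$, or the generation of an independent uniform variable. This is the usual model of computation for exact simulation; see \citet{Devroye}. Constants $C$ and $C_q$ may change from line to line. They may depend on $K$, the model parameters and the horizon $T$, but never on the dates.

\section{The Volterra Heston model}\label{S:model}

Fix $V_0,\kappa,\theta\ge0$, $\sigma>0$, $\rho\in(-1,1)$, and dates $0=t_0<t_1<\cdots<t_n=T$ with smallest gap $\delta$. We assume that $K$ satisfies the hypotheses of \citet[Theorem~7.1]{ALP}. They hold for every nonzero completely monotone kernel that satisfies condition (2.5) of that paper, and in particular for the rough and classical models. We need only the following consequences, where $M=\int\sqrt V\,dW$.
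\begin{enumerate}[label=(\alph*)]
\item System \eqref{model} has a continuous weak solution with $V\ge0$, which is unique in law. We may therefore take $W^\perp$ independent of $(V,W)$. Moreover, $\sup_{t\le T}\|V_t\|_q<\infty$ for every $q$ \citep[Theorem~7.1 and Lemma~3.1]{ALP}.
\item\label{fact:mart} For bounded deterministic $g$, the stochastic exponential of $\int g\,dM$ is a martingale \citep[Lemma~7.3]{ALP}.
\item The kernel is nonnegative and locally square integrable. Its resolvent of the first kind, defined by $K*L\equiv1$, has the form $L(dt)=L(\{0\})\delta_0(dt)+\ell(t)dt$ with $\ell$ nonnegative and non-increasing.
\end{enumerate}
Let $\xi$ be the subordinator with drift $L(\{0\})$ and L\'evy tail $\ell$. It is sent to $+\infty$ at rate $\ell(\infty)$. Taking Laplace transforms in $K*L\equiv1$ shows that $K$ is its potential density; see \citet[Chapter~1]{Bertoin}. Writing $\E_x$ when $\xi$ starts at $x$, we thus have
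\begin{equation}\label{potential}
\E_x\Big[\int_0^\infty(\one_{[0,T]}g)(\xi_r)\,dr\Big]=\widehat Kg(x):=\int_x^TK(z-x)g(z)\,dz,\qquad x\in[0,T].
\end{equation}
Set $J_1=[0,t_1]$ and $J_i=(t_{i-1},t_i]$ for $i\ge2$, and define
\[
\mu(dt)=V_0L(dt)+\kappa\theta\,dt,\qquad \underline\mu=V_0\ell(T)+\kappa\theta .
\]
We regard the numbers $\mu(J_i)$, $\underline\mu$, $L([0,T])$ and $\int_0^TK(t)dt$ as part of the input. A {\em $K$-draw} is a sample from the normalized restriction of $\mu$ to $[0,T]$, from the law of $\xi_r$, or from the law of $\xi_r$ given $\xi_{r'}$ with $r<r'$.

\begin{theorem}\label{T:main}
Assume $\underline\mu>0$. There is an algorithm that stops almost surely and returns a vector with the law of $(S_{t_1},\ldots,S_{t_n})$. For an absolute constant $p$, it has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{main:1} The expected number of operations and $K$-draws is at most $C(1+1/\delta)^p$.
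\item\label{main:2} If $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha\in(\frac12,1]$, the $K$-draws can be carried out by operations, and the expected total number of operations is at most $C(1+1/\delta)^p$.
\end{enumerate}
\end{theorem}

\begin{example}
In the rough Heston model $L(dt)=t^{-\alpha}dt/\Gamma(1-\alpha)$, and $\xi$ is the standard $\alpha$-stable subordinator. The condition $\underline\mu>0$ holds unless $V\equiv0$. In the classical model $L=\delta_0$ and $\xi_r=r$, and the condition reads $\kappa\theta>0$.
\end{example}

The theorem is proved in Section~\ref{S:proof}. We now identify the functionals of $V$ that matter. Let $Z=L*V\ge0$ and $A(J)=\int_JV_t\,dt$. By \citet[Lemma~2.6]{ALP},
\begin{equation}\label{Z}
Z_t=\mu([0,t])-\kappa A([0,t])+\sigma M_t .
\end{equation}
Integrals against $dZ$ are taken over $[0,T]$ and include the atom $\mu(\{0\})$, so that $V=K*dZ$. It is convenient to set $Z_{t_0}:=0$. Eliminating $M$ from \eqref{model} shows that, given $V$, the variables
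\begin{equation}\label{returns}
X_i=\log(S_{t_i}/S_{t_{i-1}})+\frac\rho\sigma\,\mu(J_i),\qquad i=1,\ldots,n,
\end{equation}
are independent and Gaussian, with variances and means
\begin{equation}\label{rates}
v_i=(1-\rho^2)A(J_i),\qquad m_i=\frac\rho\sigma Z_{t_i}-\frac\rho\sigma Z_{t_{i-1}}+\Big(\frac{\rho\kappa}\sigma-\frac12\Big)A(J_i).
\end{equation}
Write $m_i=m_i^+-m_i^-$ by sorting the three terms according to the signs of their coefficients, and let $\Lambda=(v,m^+,m^-)\in\R_+^{3n}$. For $R\ge1$ define the box
\[
\Bcal_R=\big\{(v,m^+,m^-)\in[0,R]^{3n}\colon v_i\ge1/R\text{ for all }i\big\}.
\]
The next lemma is the form of the affine transform formula that we need.

\begin{lemma}\label{L:transform}
Let $\Psi(w)=\kappa w+\sigma^2w^2/2$. For every bounded measurable $w\colon[0,T]\to\R$,
\begin{equation}\label{transform}
\E\Big[\exp\Big(-\int w\,dZ-\int_0^T\Psi(w(t))V_t\,dt\Big)\Big]=\exp\Big(-\int w\,d\mu\Big).
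\end{equation}
If in addition $w=\sum_i\beta_i\one_{[0,t_i]}+\widehat K(F-\Psi(w))$ with $\beta_i\in\R$ and $F$ bounded, the left-hand side equals $\E[\exp(-\sum_i\beta_iZ_{t_i}-\int_0^TF(t)V_t\,dt)]$.
\end{lemma}

\begin{proof}
By \eqref{Z}, the exponent on the left is $-\int w\,d\mu-\sigma\int w\,dM-\frac{\sigma^2}2\int w^2d\langle M\rangle$. Thus \eqref{transform} follows from \ref{fact:mart}. For bounded $g$, the stochastic Fubini theorem and $V=K*dZ$ give $\int\widehat Kg\,dZ=\int_0^Tg(t)V_t\,dt$. This yields the second statement.
\end{proof}

\begin{lemma}\label{L:tails}
Assume $\underline\mu>0$ and fix a constant $R_*$. From the input one can compute a number $R_0$ with $\max(n,R_*)\le R_0\le C(1+1/\delta)^6$ such that
\begin{equation}\label{tails}
\P(\Lambda\notin\Bcal_{2^jR_0/2})\le\min\big(\tfrac18,\,C_q2^{-qj}\big)\qquad\text{for all }j\ge0,\ q\ge1.
\end{equation}
\end{lemma}

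\begin{proof}
The variables $Z_{t_i}$ and $A(J_i)$ have moments of all orders, uniformly in the dates. By \eqref{Z} and $V=K*dZ$, their means are at most $\mu([0,T])$ and $\mu([0,T])\int_0^TK(t)dt$, respectively.

For a lower bound on $A(J_i)$, let $J=(t_i-\delta,t_i]$ and $w(s)=\beta(t_i-s)\one_J(s)$ with $\beta\ge1$. Since $\ell$ is non-increasing and $V\ge0$, the values of $V$ before $J$ make a nonpositive contribution to the increments of $L*V$ over $J$. Hence
\[
\int w\,dZ=\beta\int_J\big((L*V)_s-(L*V)_{t_i-\delta}\big)ds\le\beta L([0,T])A(J).
\]
With $B=\beta L([0,T])+\Psi(\beta T)$, formula \eqref{transform} gives $\E[e^{-BA(J)}]\le e^{-\beta\underline\mu\delta^2/2}$. Therefore $\P(A(J_i)\le1/B)\le e^{1-\beta\underline\mu\delta^2/2}$. Since $B\le C\beta^2$, we obtain for $R\ge C$ that
\[
\P(\Lambda\notin\Bcal_R)\le Cn\,e^{-\delta^2\sqrt R/C}+C_q\,nR^{-q},
\]
and the constants are explicit when $q=1$. As $n\le T/\delta$, it suffices to let $R_0$ be a large explicit multiple of $(1+1/\delta)^6$.
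\end{proof}

\section{A P\'olya urn for the variance process}\label{S:urn}

For $x\in[0,T]$ and $c\ge0$, define
\[
h(x)=\#\{i\ge1\colon t_i\ge x\},\qquad q_c(x)=\kappa+\sigma^2c\,h(x).
\]
The urn evolves in an auxiliary time $c$, called the {\em level}. Its content is a finite measure $\mu_c$ on $[0,T]$, and $\mu_0$ is the restriction of $\mu$. For each $i=1,\ldots,n$, {\em branches of type $i$} are born at points $x\in[0,t_i]$ at rate $\mu_c(dx)\,dc$. A branch born at level $c$ is treated as follows.
\begin{enumerate}
\item Run an independent copy of $\xi$ from $x$, and kill it at rate $q_c(\xi_r)$. Let $\zeta$ be the first time at which it is killed or leaves $[0,t_i]$.
\item Add the measure $\sigma^2\int_0^\zeta\delta_{\xi_r}dr$ to the urn.
\item Record $(c,i,e)$, where $e=\xi_\zeta$ if the branch was killed inside $[0,t_i]$, and $e$ is the symbol $\partial$ if it left.
\end{enumerate}
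Each birth adds a mass of mean at most $\sigma^2\int_0^TK(t)dt$. The expected number of branches of generation $k$ born by level $c$ is thus at most $(Cnc)^k/k!$, and there is no explosion.

\begin{theorem}\label{T:urn}
The records have the law of a point process which, given $V$, is Poisson with intensity
\begin{equation}\label{intensity}
dc\,\big(Z_{t_i}\,\delta_\partial(de)+\one_{[0,t_i]}(e)\,q_c(e)V_e\,de\big)
\end{equation}
on the records of type $i$.
\end{theorem}

\begin{proof}
Let $\phi(c,i,e)$ be measurable, $[0,1]$-valued, and zero for $c>\bar c$. Consider a branch of type $i$ born at level $c$ at the point $x\le t_i$. Let $1-y_{c,i}(x)$ be the expectation of the product of $1-\phi$ over its record and the records of all its descendants. Set $y_{c,i}(x)=0$ for $x>t_i$, and define the bounded functions
\[
u_c=\int_c^{\bar c}\sum_{i=1}^ny_{c',i}\,dc',\qquad 0\le c\le\bar c.
\]
The children of $\mu_0$, and those of any given branch, form a Poisson process and have independent families of descendants. The exponential formula therefore gives
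\begin{equation}\label{pgfl}
\E\Big[\prod_{\rm records}(1-\phi)\Big]=\exp\Big(-\int u_0\,d\mu\Big)
\end{equation}
and
\[
1-y_{c,i}(x)=\E_x\Big[\big(1-\phi(c,i,e)\big)\exp\Big(-\sigma^2\int_0^\zeta u_c(\xi_r)dr\Big)\Big].
\]
Let $\tau$ be the exit time of $\xi$ from $[0,t_i]$, and put $k_c=q_c+\sigma^2u_c$ and $g=q_c\phi(c,i,\cdot)+\sigma^2u_c$. Integrating out the killing time turns the last identity into
\[
y_{c,i}(x)=\E_x\Big[\int_0^\tau e^{-\int_0^rk_c(\xi_s)ds}g(\xi_r)\,dr+e^{-\int_0^\tau k_c(\xi_s)ds}\phi(c,i,\partial)\Big].
\]
By the Markov property,
\[
y_{c,i}(x)=\phi(c,i,\partial)+\E_x\Big[\int_0^\tau(g-k_cy_{c,i})(\xi_r)\,dr\Big].
\]
Since $\xi$ is nondecreasing, it does not return to $[0,t_i]$ after $\tau$. Thus \eqref{potential} yields
\[
y_{c,i}=\phi(c,i,\partial)\one_{[0,t_i]}+\widehat K\Big(\one_{[0,t_i]}\big(q_c\phi(c,i,\cdot)+\sigma^2u_c\big)-k_cy_{c,i}\Big)\qquad\text{on }[0,T].
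\]
We sum over $i$ and integrate over $c\in[0,\bar c]$. The terms under $\widehat K$ that do not contain $\phi$ form an exact derivative:
\[
\sigma^2hu_c+k_c\,\partial_cu_c=\partial_c\Big(q_cu_c+\frac{\sigma^2}2u_c^2\Big).
\]
Their integral is $-\Psi(u_0)$, because $u_{\bar c}=0$ and $q_0=\kappa$. Hence $u_0$ solves the Riccati--Volterra equation
\[
u_0=\sum_i\beta_i\one_{[0,t_i]}+\widehat K\big(F-\Psi(u_0)\big),
\]
where $\beta_i=\int_0^{\bar c}\phi(c,i,\partial)dc$ and $F=\sum_i\one_{[0,t_i]}\int_0^{\bar c}q_c\phi(c,i,\cdot)dc$. By Lemma~\ref{L:transform}, the right-hand side of \eqref{pgfl} equals $\E[\exp(-\sum_i\beta_iZ_{t_i}-\int_0^TF(t)V_tdt)]$. This is the generating functional of the point process in the statement.
\end{proof}

The urn can be run while each branch is known at finitely many times only. When a branch of type $i$ is born at level $c$, we {\em inspect} it at the points of a Poisson process of rate $\bar q=1+\kappa+\sigma^2cn$, drawing and storing its positions. At each inspection we stop and record $\partial$ if the position exceeds $t_i$. Otherwise we kill the branch with probability $q_c(\xi_r)/\bar q$. Let $\bar\zeta\ge\zeta$ be the time of the last inspection.

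Births are obtained by thinning. {\em Proposals} arrive at rate $n(\mu([0,T])+\sigma^2\sum\bar\zeta)$, the sum being over the existing branches. A proposal selects a type $i$ uniformly. In proportion to the terms in the rate, it then selects either a point $x$ from $\mu$, or a parent branch and a uniform time $r\in[0,\bar\zeta]$. In the second case we draw $x=\xi_r$ from the bridge between the two neighboring stored positions of the parent, and store it. The proposal is discarded if $x>t_i$, or if there is a parent and it has a type $i'$ with $x>t_{i'}$. Otherwise a branch of type $i$ is born at $x$. All decisions depend on stored values only, so by the Markov property of $\xi$ this is a realization of the urn.

\begin{lemma}\label{L:urncost}
Let $\Ccal_{\rm urn}(c)$ be the cost of running the urn up to level $c\ge1$, counted as in either part of Theorem~\ref{T:main}. There is $\eta>0$, independent of the dates, such that for every event $E$,
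\[
\E[\Ccal_{\rm urn}(c)\one_E]\le C(nc)^6\,\P(E)^\eta .
\]
\end{lemma}

\begin{proof}
Let $\Ncal$ be the number of branches born by level $c$. Theorem~\ref{T:urn} gives $\|\Ncal\|_8\le C(nc)^2$. Let $P$ be the total number of inspections and proposals. The time that $\xi$ needs to advance by more than $T$ has geometric tails, and $\bar\zeta$ is at most this time plus an exponential variable of rate $\bar q\ge1$. Hence, given the history up to its birth, the contribution of a branch to $P$ has $L^4$ norm at most $Cnc$. The same bound holds for the number of proposals from $\mu$. Thus
\[
\|P\|_4\le Cnc\Big(1+\sum_{k\ge1}\P(\Ncal\ge k)^{1/4}\Big)\le C(nc)^3 .
\]
Allowing for searches through lists, the cost is at most $C(n+P)^2$ when $K$-draws are counted as single steps. The Cauchy--Schwarz inequality proves the claim in this case.

Now let $K$ be fractional. A draw from $\mu$ is made by inversion of $t^{1-\alpha}$ or of $t$, and there is nothing more to do if $\alpha=1$. If $\alpha<1$, Lemma~\ref{L:bridge} provides increments at bounded cost, and bridges at costs $B_1,B_2,\ldots$ that remain to be estimated. Attach to each branch its inspection times and its proposals on the whole half-line $r\ge0$. They form Poisson processes independent of its path, and they alone determine the interval $[r_-,r_+]$ over which a given proposal would be bridged. The proposal is used if and only if the branch has not been stopped by time $r_-$. This event is independent of $\xi_{r_+}-\xi_{r_-}$. Lemma~\ref{L:bridge} therefore gives $\E[\sum_kB_k^{1+\epsilon}]\le C\,\E[P]$ for some $\epsilon>0$. By H\"older's inequality,
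\[
\E\Big[\one_E\sum_kB_k\Big]\le C\,\E[P]^{\frac1{1+\epsilon}}\,\E[P\one_E]^{\frac\epsilon{1+\epsilon}}\le C(nc)^3\,\P(E)^{\frac\epsilon{2+2\epsilon}} . \qedhere
\]
\end{proof}

\section{Gaussian mixtures from Poisson counts}\label{S:mix}

In this section $\Lambda$ is an arbitrary random element of $(0,\infty)^n\times\R_+^{2n}$. For $\lambda=(v,m^+,m^-)$, let $\varphi_\lambda$ be the Gaussian density on $\R^n$ with mean $m=m^+-m^-$ and covariance ${\rm diag}(v)$. Let $Y=(Y(N))_{N\ge0}$ consist, given $\Lambda$, of $3n$ independent Poisson processes whose rates are the components of $\Lambda$. We can generate independent copies of $Y$ progressively, at cost $\Ccal(N)$ up to time $N$, but we cannot observe $\Lambda$.

\begin{theorem}\label{T:mix}
There is an absolute constant $R_*$ with the following property. Suppose that we know a number $R_0\ge\max(n,R_*)$ for which \eqref{tails} holds. Suppose also that, for some $\eta>0$, all $N\ge n$ and all events $E$,
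\begin{equation}\label{cost}
\E[\Ccal(N)\one_E]\le CN^{12}\,\P(E)^\eta.
\end{equation}
Then there is an algorithm that returns a sample with density $\E[\varphi_\Lambda]$ at expected cost at most $C'R_0^{p'}$. The exponent $p'$ is absolute, and $C'$ depends only on the constants in \eqref{tails} and \eqref{cost}.
\end{theorem}

\begin{remark}
In general the output cannot have density $\varphi_\Lambda$ conditionally on $\Lambda$. Suppose that a procedure observes a Poisson process of rate $v$ and, for one value of $v$, returns a point outside $[-1,1]$ with positive probability. Then it does so with positive probability within a bounded time, having seen at most $k$ points for some $k$. The likelihood ratio shows that it does so with probability at least a multiple of $v^k$ as $v\to0$. The Gaussian tail is at most $2e^{-1/(2v)}$. This is the argument behind the polynomial boundedness condition of \citet{KOB}.
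\end{remark}

The algorithm is built on a band-limited estimator of $\varphi_\Lambda$. For counts $k=(k^v,k^+,k^-)\in\N_0^{3n}$ and $N,U>0$, define the real-valued function
\[
f_{N,U}(x;k)=\prod_{i=1}^n\frac1{2\pi}\int_{-U}^Ue^{-\ii ux_i}\Big(1-\frac{u^2}{2N}\Big)^{k^v_i}\Big(1+\frac{\ii u}N\Big)^{k^+_i}\Big(1-\frac{\ii u}N\Big)^{k^-_i}du .
\]
Each factor is the integral of a polynomial times an exponential, and has a closed form. Let $N<N'$. Given $Y(N')$, the components of $Y(N)$ are independent binomial variables with success probability $N/N'$, and they are independent of the later counts. Hence
\begin{equation}\label{revmart}
\E\big[f_{N,U}(x;Y(N))\mid Y(N')\big]=f_{N',U}(x;Y(N')).
\end{equation}
In the next two lemmas all implied constants are absolute, and $R_*$ is taken sufficiently large.

\begin{lemma}\label{L:saddle}
Let $R\ge\max(n,R_*)$, $N\ge R^{25}$, $U,U'\in[R^4,16R^4]$ and $|x|_\infty\le R^2$. Set $\lambda=k/N$.
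\begin{enumerate}[label=(\roman*)]
\item\label{sad:1} If $|\lambda|_\infty\le R^2$, then $|f_{N,U}(x;k)|\le e^{R^2}$.
\item\label{sad:2} If $\lambda\in\Bcal_{4R}$, then $\varphi_\lambda(x)\ge e^{-O(R^6)}$ and
\[
\frac{f_{N,U}(x;k)}{\varphi_\lambda(x)}=1+O(1/R),\qquad\frac{f_{N,U'}(x;k)}{f_{N,U}(x;k)}=1+O(e^{-R^6}).
\]
\item\label{sad:3} If $\lambda,\lambda'\in\Bcal_{4R}$ and $|\lambda-\lambda'|_\infty\le R^{-8}$, then $\varphi_{\lambda'}(x)/\varphi_\lambda(x)=1+O(1/R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one coordinate and drop its index. For real $|u|\le U$ the integrand is bounded by $\exp((k^++k^-)u^2/(2N^2))\le2$. Thus $|f_{N,U}|\le U^n$, which gives \ref{sad:1}.

Now let $\lambda\in\Bcal_{4R}$. The one-dimensional Gaussian density at $x$ is at least $e^{-O(R^5)}$. For complex $|u|\le17R^4$, the polynomial in the integrand equals
\[
\exp\big(\ii um-vu^2/2+O(R|u|^2/N+R|u|^4/N)\big)=e^{\ii um-vu^2/2}\big(1+O(R^{-8})\big).
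\]
Move the contour to ${\rm Im}\,u=-y$, where $y=(x-m)/v=O(R^3)$. At $u=s-\ii y$ we have
\[
-\ii u(x-m)-vu^2/2=-vy^2/2-vs^2/2 .
\]
The horizontal segment therefore contributes the Gaussian density times $1+O(R^{-8})$. On the two vertical segments the integrand is $O(e^{-vU^2/2})=O(e^{-R^7/8})$, and the same bound holds for real $u$ with $|u|$ between $U$ and $U'$. Multiplying over the $n\le R$ coordinates proves \ref{sad:2}. Finally, the partial derivatives of $\lambda\mapsto\log\varphi_\lambda(x)$ are $O(R^6)$ on the convex set $\Bcal_{4R}$, which proves \ref{sad:3}.
\end{proof}

The algorithm proceeds in stages $j\ge0$, with parameters
\[
R_j=2^jR_0,\qquad N_j=R_j^{25},\qquad\varepsilon_j=e^{-R_j},\qquad I_j=[-R_j^2,R_j^2]^n .
\]
Write $Y_j=Y(N_j)$, $\lambda_j=Y_j/N_j$, $G_j=\{\lambda_j\in\Bcal_{R_j}\}$ and $f_j=f_{N_j,R_j^4}(\,\cdot\,;Y_j)$. Define
\[
Q_j=(1-\varepsilon_j)\one_{G_j}\one_{I_j}f_j,\qquad D_j=Q_j-\E[Q_{j-1}\mid Y_j],\qquad\gamma_j=\P(G_{j-1}\mid Y_j),
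\]
with the conventions $Q_{-1}=0$, $\gamma_0=0$, $\varepsilon_{-1}=1$ and $I_{-1}=\emptyset$. The probabilities of reaching stage $j$ and of stopping there, given $Y_j$, will be
\[
s_j=\tfrac12(\varepsilon_{j-1}+1-\gamma_j),\qquad w_j=s_j-\tfrac12(\varepsilon_j+\one_{G_j^c})=\tfrac12(\varepsilon_{j-1}-\varepsilon_j+\one_{G_j}-\gamma_j).
\]
On $G_j$, let $\widetilde\varphi_j$ be the density $\varphi_{\lambda_j}$ with its variances multiplied by $1+1/n$. Then
\begin{equation}\label{envelope}
\varphi_{\lambda_j}(x)\le\sqrt e\;\widetilde\varphi_j(x)\exp\Big(-\frac1{2(n+1)}\sum_i\frac{(x_i-m_i)^2}{v_i}\Big),
\end{equation}
where $m$ and $v$ are those of $\lambda_j$.

\begin{lemma}\label{L:increments}
We have $0<w_j\le s_j$ and $Q_j\ge0$. On $G_j$,
\begin{equation}\label{positive}
0\le D_j\le5w_j\widetilde\varphi_j .
\end{equation}
On $G_j^c$ we have $D_0=0$ and, for $j\ge1$ and $R=R_{j-1}$,
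\begin{equation}\label{negative}
0\le-D_j\le e^{R^2-R^7}\one_{I_{j-1}} .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:saddle}\ref{sad:2}, we have $0\le Q_j\le\frac65\varphi_{\lambda_j}$ on $G_j$, and $w_j\le s_j$ is clear. For $j=0$ the remaining claims follow from \eqref{envelope} and the fact that $w_0\ge\frac12$ on $G_0$. Let $j\ge1$ and $R=R_{j-1}$. Given $Y_j$, the components of $Y_{j-1}$ are binomial with means $R^{25}\lambda_j$.

On $G_j^c$, some component of $\lambda_j$ exceeds $2R$, or some variance component is below $1/(2R)$. Chernoff's bound for that component gives $\gamma_j\le e^{-R^{24}/6}\le e^{-R^7}$. Hence $w_j>0$, and \eqref{negative} follows from Lemma~\ref{L:saddle}\ref{sad:1}.

From now on we work on $G_j$, where $w_j\ge e^{-R}/4$. If $x\notin I_{j-1}$, then $D_j(x)=Q_j(x)$ and the sum in \eqref{envelope} is at least $(R^2-2R)^2/(2R)\ge R^3/4$. Since $n\le R$, this gives \eqref{positive}.

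Let $x\in I_{j-1}$, and write $\varphi=\varphi_{\lambda_j}(x)$. By Bernstein's inequality,
\[
\P\big(|\lambda_{j-1}-\lambda_j|_\infty>R^{-8}\mid Y_j\big)\le6n\,e^{-R^9/(4R+2)}\le e^{-R^7}.
\]
Outside this event, $\lambda_{j-1}\in\Bcal_{4R}$ and $f_{j-1}(x)=\varphi\,(1+O(1/R))$ by Lemma~\ref{L:saddle}\ref{sad:2}--\ref{sad:3}. On this event we still have $|f_{j-1}(x)|\le e^{R^2}$, because $Y_{j-1}\le Y_j$ forces $|\lambda_{j-1}|_\infty\le2^{26}R\le R^2$. As $\varphi\ge e^{-O(R^6)}$, it follows that
\[
\E\big[f_{j-1}(x)\one_{G_{j-1}^c}\mid Y_j\big]=\varphi\,\big((1-\gamma_j)(1+O(1/R))+O(e^{-R^6})\big).
\]
Moreover, \eqref{revmart} and Lemma~\ref{L:saddle}\ref{sad:2} give $\E[f_{j-1}(x)\mid Y_j]=f_j(x)(1+O(e^{-R^6}))$. Combining the two estimates,
\begin{align*}
D_j(x)&=(\varepsilon_{j-1}-\varepsilon_j)f_j(x)+(1-\varepsilon_{j-1})\E\big[f_{j-1}(x)\one_{G_{j-1}^c}\mid Y_j\big]+O(e^{-R^6})\varphi\\
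&=2w_j\varphi\,(1+O(1/R)).
\end{align*}
Together with \eqref{envelope}, this proves \eqref{positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mix}]
Almost surely $\lambda_j\to\Lambda$, and $G_j$ holds for all large $j$. By Lemma~\ref{L:saddle}\ref{sad:2}, $Q_j\to\varphi_\Lambda$ in $L^1(\R^n)$ almost surely, with $\int Q_j\le\frac65$. Since $\sum_{l\le j}\E[D_l]=\E[Q_j]$, we obtain
\begin{equation}\label{split}
\E[\varphi_\Lambda]=\varphi^+-\varphi^-,\qquad\varphi^+=\sum_{j\ge0}\E[D_j\one_{G_j}],\qquad\varphi^-=-\sum_{j\ge1}\E[D_j\one_{G_j^c}] .
\end{equation}
By Lemma~\ref{L:increments} both series have nonnegative terms, and $\varphi^-$ is integrable. Chernoff's bound for Poisson variables and \eqref{tails} also give
\begin{equation}\label{Gc}
\P(G_j^c)\le\P(\Lambda\notin\Bcal_{R_j/2})+\varepsilon_j\le\min\big(\tfrac14,\,C_q2^{-qj}\big).
\end{equation}

The algorithm repeats the following attempt independently until it succeeds.
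\begin{enumerate}
\item Start a fresh copy of $Y$ at stage $0$. At stage $j$, generate $Y_j$. Stop with probability $w_j/s_j$, and otherwise go to stage $j+1$.
\item Suppose that we stop at stage $j$. If $G_j$ does not hold, the attempt fails. Otherwise draw $x$ from $\widetilde\varphi_j$ and keep it with probability $D_j(x)/(5w_j\widetilde\varphi_j(x))$. If $x$ is not kept, the attempt fails.
\item If $x\notin I_{j-1}$, let the attempt fail with probability
\begin{equation}\label{veto}
\frac{\varphi^-(x)}{\P(G_j)\,Q_j(x)} .
\end{equation}
If the attempt has not failed, return $x$.
\end{enumerate}

We first show how to realize the probability \eqref{veto}, which cannot be computed directly. A kept point lies in $I_j$, so $Q_j(x)\ge e^{-O(R_j^6)}$. Since $x\notin I_{j-1}$, only the terms of index $l>j$ contribute to $\varphi^-(x)$. Select $l>j$ with probability $\varepsilon_l$, and no index with the remaining probability. This can be done by proposing $l$ with probability $2^{j-l}$ and retaining it with probability $2^{l-j}\varepsilon_l$. If $l$ is selected, generate a fresh copy $Y'$ up to time $N_l$, and toss a coin with success probability
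\[
\frac{-2D'_l(x)\one_{(G'_l)^c}}{\varepsilon_l\,Q_j(x)},
\]
where primes refer to $Y'$. By \eqref{negative} this number is at most $\exp(O(R_{l-1}^6)-R_{l-1}^7)\le1$. The overall success probability is $2\varphi^-(x)/Q_j(x)$.

It remains to toss an independent coin with success probability $1/(2\P(G_j))$. We use the following result of \citet{MHuber}. From independent coins with unknown success probability $a\le\frac14$, one can produce a coin with success probability $2a$, at an expected cost bounded uniformly in $a$. Fresh copies of $Y_j$ provide coins with $a=\P(G_j^c)$, and $a\le\frac14$ by \eqref{Gc}. Draw $k\ge0$ with probability $2^{-k-1}$, and declare success if $k$ independent $2a$-coins all succeed. This has probability $\frac12\sum_ka^k=1/(2\P(G_j))$. Thus \eqref{veto} is the probability that both of our coins succeed.

Next we find the law of the output. We claim that, given $Y_j$, stage $j$ is reached with probability $s_j$. This holds for $j=0$. If it holds for $j$, then given $Y_j$ the attempt continues beyond stage $j$ with probability $s_j-w_j=\frac12(\varepsilon_j+\one_{G_j^c})$. Conditioning also on $Y_{j+1}$ does not change this, because the earlier counts are independent of $Y_{j+1}$ given $Y_j$. Taking the conditional expectation given $Y_{j+1}$ yields $s_{j+1}$, as claimed. By \eqref{Gc} it follows that
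\begin{equation}\label{reach}
\P(\text{stage $j$ is reached})\le C_q2^{-qj}\qquad\text{for every }q,
\end{equation}
so Step~1 terminates. Given $Y_j$, it stops at stage $j$ with probability $w_j$. The point kept in Step~2 therefore has the sub-probability density $\varphi^+/5$.

For each $x$ there is exactly one $j$ with $x\in I_j\setminus I_{j-1}$, and for this $j$ we have $D_j(x)=Q_j(x)$. Step~3 thus removes the density
\[
\frac15\,\E\Big[\one_{G_j}Q_j(x)\frac{\varphi^-(x)}{\P(G_j)Q_j(x)}\Big]=\frac15\varphi^-(x).
\]
By \eqref{split}, an attempt succeeds with probability $\frac15$, and the returned point has density $\E[\varphi_\Lambda]$.

Finally we bound the cost. The event $G_{j-1}$ and the function $Q_{j-1}$ factorize over the $n$ coordinates. So $\gamma_j$ and $\E[Q_{j-1}(x)\mid Y_j]$ are products of $n$ binomial sums, each with at most $(R_{j-1}N_{j-1}+1)^3$ terms. The factors of $f_{j-1}$ and $f_j$ are needed only for counts of size at most $R_jN_j$. Hence $s_j$, $w_j$, $Q_j(x)$ and $D_j(x)$ can be evaluated with a number of operations polynomial in $R_j$, whatever the value of $Y_j$. Given that we stop at stage $j$, Step~3 also has an expected cost polynomial in $R_j$, by \eqref{cost}, Wald's identity and the decay of $\varepsilon_l$. Using \eqref{cost} once more, one attempt has expected cost at most
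\[
C\sum_{j\ge0}R_j^{p'}\,\P(\text{stage $j$ is reached})^{\min(\eta,1)}
\]
for an absolute constant $p'$. By \eqref{reach} with $q$ large, this is at most $CR_0^{p'}$. The expected number of attempts is five, and Wald's identity concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Let $\Lambda$ be defined by \eqref{rates}. By Lemma~\ref{L:tails}, its variance components are almost surely positive, and we can compute $R_0\le C(1+1/\delta)^6$ for which \eqref{tails} holds.

Run the urn and consider the records at levels $c\ge\sigma^{-2}$, where $q_c\ge1$. For each $i$, keep all records $(c,i,\partial)$. Keep each record $(c,i,e)$ with $e\in J_i$ independently with probability $1/q_c(e)$. By Theorem~\ref{T:urn}, this gives $2n$ counting processes whose joint law is that of conditionally independent Poisson processes with rates $Z_{t_i}$ and $A(J_i)$.

Each component of $\Lambda$ is a nonnegative linear combination of these $2n$ rates. The coefficients with which any one rate enters the components add up to at most
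\[
b=1+\Big|\frac{\rho\kappa}\sigma-\frac12\Big|+\frac{2|\rho|}\sigma .
\]
Assign each kept record to at most one component of $\Lambda$, with probabilities equal to the corresponding coefficients divided by $b$. Let $Y(N)$ count the assignments made up to level $\sigma^{-2}+bN$. Then $Y$ has the law required in Section~\ref{S:mix}. Lemma~\ref{L:urncost} gives \eqref{cost}, for either way of counting the cost.

Theorem~\ref{T:mix} now yields a sample with density $\E[\varphi_\Lambda]$, which is the density of the vector \eqref{returns}. Subtracting $\rho\mu(J_i)/\sigma$, summing and exponentiating gives $(S_{t_1},\ldots,S_{t_n})$. The expected cost is at most $CR_0^{p'}\le C(1+1/\delta)^{6p'}$, which proves \ref{main:1} and \ref{main:2}. \qed

\appendix

\section{Bridges of the stable subordinator}\label{S:bridge}

Let $\alpha\in(\frac12,1)$ and $\E[e^{-\beta\xi_r}]=e^{-r\beta^\alpha}$, and denote the density of $\xi_r$ by $g_r$. Put $\gamma=\alpha/(1-\alpha)>1$ and
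\[
a(u)=\frac{\sin^\alpha(\alpha u)\sin^{1-\alpha}((1-\alpha)u)}{\sin u},\qquad\omega(u,r,z)=\big(r\,a(u)z^{-\alpha}\big)^{1/(1-\alpha)} .
\]
The representation of \citet{Kanter} states that $\xi_r$ has the law of $(r\,a(\Theta))^{1/\alpha}H^{-1/\gamma}$, where $\Theta$ is uniform on $(0,\pi)$ and $H$ is an independent standard exponential variable. Equivalently,
\begin{equation}\label{Kanter}
g_r(z)=\frac\gamma{\pi z}\int_0^\pi\omega e^{-\omega}\,du,\qquad\omega=\omega(u,r,z).
\end{equation}
We have $\sin(\beta u)\ge\beta\sin u$ for $\beta\in(0,1)$, and $\sin u\ge u(\pi-u)/\pi$. These give
\begin{equation}\label{abounds}
\frac12\le a(u)\le\frac\pi{\pi-u},\qquad0<u<\pi.
\end{equation}

\begin{lemma}\label{L:bridge}
The variable $\xi_r$ can be sampled with a bounded number of operations. For $r<r'$, the law of $\xi_r$ given $\xi_{r'}$ can be sampled with a random number $B$ of operations. When $\xi_{r'}$ has its unconditional law, $\E[B^{1+\epsilon}]\le C$, where $\epsilon>0$ and $C$ depend only on $\alpha$.
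\end{lemma}

\begin{proof}
The first claim follows from Kanter's representation. By scaling, the second amounts to sampling from the density proportional to $g_{r_1}(y)g_{r_2}(x-y)$, where $r_1+r_2=1$ and $x$ has density $g_1$. By symmetry we may assume $r_2\ge\frac12$. We use rejection, and each trial takes a bounded number of operations.

Suppose first that $x\le1$, and set $b_0=4^{-1-1/(1-\alpha)}$. For $0<z\le x$ and $\omega=\omega(u,r_2,z)$, \eqref{abounds} gives $\omega\ge4b_0z^{-\gamma}$. Hence
\[
z^{-1}\omega e^{-\omega}\le z^{-\gamma}e^{-2b_0z^{-\gamma}}\le b_0^{-1}e^{-b_0x^{-\gamma}} .
\]
Draw $y$ from $g_{r_1}$ and $u$ uniformly from $(0,\pi)$. If $z=x-y$ is positive, accept with probability $b_0e^{b_0x^{-\gamma}}z^{-1}\omega e^{-\omega}$. By \eqref{Kanter} the accepted value has the required law, and the mean number of trials is $\gamma b_0^{-1}e^{-b_0x^{-\gamma}}/g_1(x)$. Restricting \eqref{Kanter} to $u\le\pi/2$ shows that $g_1(x)\ge C^{-1}e^{-Cx^{-\gamma}}$. The contribution of $x\le1$ to $\E[B^{1+\epsilon}]$ is therefore at most
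\[
C\int_0^1e^{-(1+\epsilon)b_0x^{-\gamma}}g_1(x)^{-\epsilon}\,dx,
\]
which is finite for small $\epsilon$.

Now suppose that $x>1$. In \eqref{Kanter} substitute $u=\pi-rz^{-\alpha}s$. Then \eqref{abounds} gives $\omega\le(\pi/s)^{1/(1-\alpha)}$, and so $\omega e^{-\omega}\le\min(1,\pi^2/s^2)\le18(1+s)^{-2}$. Draw $s>0$ with density $(1+s)^{-2}$, and declare success with probability $\one_{\{u>0\}}(1+s)^2\omega e^{-\omega}/18$. This is a coin with success probability $\pi z^{1+\alpha}g_r(z)/(18\gamma r)$.

A trial now consists of the following steps. Choose $i\in\{1,2\}$ with probability $r_i$. Draw the other increment from its unconditional law, and let $z$ be $x$ minus that increment. If $z>x/2$, toss the above coin with $r=r_i$, together with a coin of probability $(x/(2z))^{1+\alpha}$. Accept $z$ as the $i$th increment if both succeed. The first increment then has the sub-probability density
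\[
\frac{\pi(x/2)^{1+\alpha}}{18\gamma}\,g_{r_1}(y)g_{r_2}(x-y).
\]
Its mass is a constant times $x^{1+\alpha}g_1(x)$. This function is positive and continuous on $[1,\infty)$ and has a positive limit at infinity. The number of trials thus has uniformly bounded moments.
\end{proof}

\end{document}
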